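\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
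\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\title{Symmetric subvarieties of infinite tensor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety of infinite matrices or tensors that is stable under the infinite symmetric group need not be cut out by finitely many orbits of equations. We show that finitely many do suffice once an arbitrarily small proportion of the entries may be ignored. We classify these varieties up to negligible changes of entries, cover them by models of bounded complexity, and show that the distance to any one of them can be read off from a random subtensor of bounded size.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Cohen \cite{cohen,cohen2}, an ideal of $\bC[\xi_1,\xi_2,\ldots]$ that is stable under the infinite symmetric group $\fS$ is generated by finitely many orbits. Nagpal and Snowden \cite{NS} went on to classify the corresponding varieties. This theory breaks down as soon as the variables carry two indices: the monomials $\xi_{12}\xi_{23}\cdots\xi_{n1}$ generate an $\fS$-ideal that is not finitely generated, even up to radical (see \cite{AH,HS}). Finiteness theorems for matrices and tensors have therefore concerned special varieties, such as images of varieties with one index \cite{DEFM}, or larger groups \cite{CDDEF}. Since every monotone class of graphs gives a symmetric variety of matrices, there is little hope of an exact description in general.

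In this paper we prove a basis theorem and a classification theorem for \emph{all} symmetric varieties, with any number of indices. The price is an arbitrarily small proportion of the entries. From the point of view of combinatorics, our results carry the removal lemma for hereditary hypergraph properties from finite alphabets to algebraic varieties.

\subsection{The basis theorem} \label{ss:basis}

Fix $d \ge 1$. Let $R$ be the polynomial ring over $\bC$ in variables $\xi_{i_1 \cdots i_d}$ indexed by tuples of distinct positive integers. (In the body of the paper, we work with several families of variables over any noetherian ring.) Let $I$ be an $\fS$-stable ideal of $R$ and let $\fZ=V(I)$. Write $\fX_n$ for the space of arrays with indices in $[n]$, and $\fZ_n$ for the closure of the projection of $\fZ$ to $\fX_n$.

Let $H$ be a set of $d$-element subsets of $[n]$. We say that $x \in \fX_n$ {\bf satisfies $I$ on $H$} if it satisfies every equation in $I$ that only uses variables $\xi_{i_1\cdots i_d}$ with $\{i_1,\ldots,i_d\} \in H$. Let $\rho_{\fZ}(x)$ be the least proportion of $d$-subsets that must be omitted from $H$ for this to hold. This is the border version of the Hamming distance: we have $\rho_{\fZ}(x) \le \eps$ if and only if $x$ is a limit of arrays that can be moved into $\fZ_n$ by changing the entries on at most $\eps \binom{n}{d}$ of the $d$-subsets.

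\begin{theorem}[Theorem~\ref{thm:basis}] \label{main1}
For every $\eps>0$ there are $f_1, \ldots, f_r \in I$ and $\delta>0$ such that the following holds for all large $n$. If $x \in \fX_n$ satisfies all but a proportion $\delta$ of the translates of each $f_i$, then $\rho_{\fZ}(x) \le \eps$.
\end{theorem}

Thus finitely many orbits of equations imply all of the others, away from a sparse set of entries. The theorem has content even when $I$ is generated by one orbit, because of the tolerance $\delta$ (Example~\ref{ex:triangle}).

The proof also describes the points of $\fZ$. A {\bf local model} is a system in which each set $T$ of at most $d$ indices carries boundedly many auxiliary variables, and boundedly many equations and inequations of bounded degree in the variables of $T$ and of its subsets. A basic example is the description $x_{ij}=\langle u_i,v_j \rangle$ of matrices of bounded rank.

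\begin{theorem}[Theorem~\ref{thm:structure}] \label{main2}
Let $\eps>0$ and let $n$ be large. Every $x \in \fZ_n$ is, on a set $H$ of density at least $1-\eps$, a point of an irreducible local model all of whose points satisfy $I$ on $H$. The complexity of the model is bounded in terms of $\fZ$ and $\eps$.
\end{theorem}

\subsection{The classification theorem}

Write $\fZ \lesssim \fZ'$ if the maximum of $\rho_{\fZ'}$ on $\fZ_n$ tends to~0 as $n \to \infty$. We call $\fZ$ and $\fZ'$ {\bf asymptotically equal} if $\fZ \lesssim \fZ' \lesssim \fZ$. A {\bf fold} of a polynomial is obtained by identifying some of its indices, in such a way that no variable acquires a repeated index. For instance, $\xi_{12}\xi_{21}$ and $\xi_{12}^2$ are folds of $\xi_{12}\xi_{34}$. Let $I^{\flat}$ be the smallest radical ideal that contains $I$ and is closed under folds, and put $\fZ^{\flat}=V(I^{\flat})$.

\begin{theorem}[Theorem~\ref{thm:class}] \label{main3}
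We have $\fZ \lesssim \fZ'$ if and only if $\fZ^{\flat} \subset \fZ'$. The construction $I \mapsto I^{\flat}$ induces a bijection between:
\begin{enumerate}[\rm (a)]
\item closed $\fS$-stable subsets of $\Spec(R)$, up to asymptotic equality;
\item radical ideals of $R$ that are closed under folds.
\end{enumerate}
\end{theorem}

\subsection{Sampling}

Theorem~\ref{main1} detects arrays that are very near to $\fZ$. In fact, the distance from an arbitrary array to $\fZ$ is determined locally.

\begin{theorem}[Theorem~\ref{thm:estimate}] \label{main4}
For every $\eps>0$ there is an $m_0$ such that, for $n \ge m \ge m_0$ and $x \in \fX_n$, we have $\vert \rho_{\fZ}(x\vert_S)-\rho_{\fZ}(x) \vert \le \eps$ for all but a proportion $\eps$ of the $m$-element subsets $S$ of $[n]$.
\end{theorem}

We obtain this from Theorem~\ref{main1} together with a sampling theorem for arbitrary dense systems of constructible constraints over an algebraically closed field (Theorem~\ref{thm:sample}).

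One may ask if limits are really needed in the definition of $\rho_{\fZ}$. There is a complete answer. Let $Y$ be a variety. A {\bf closed hereditary property} of $Y$-valued arrays is a sequence of Zariski closed sets of arrays on $[n]$, one for each $n$, that is stable under relabeling and passing to subarrays.

\begin{theorem}[Theorem~\ref{thm:complete}] \label{main5}
If $Y$ is complete, then Theorem~\ref{main4} holds for the ordinary Hamming distance to any closed hereditary property of $Y$-valued arrays. If $Y$ is not complete, then it fails for some such property with $d=2$.
\end{theorem}

\subsection{Some examples}

\begin{example} \label{ex:triangle}
Let $f$ be a polynomial in three variables and let $x$ be a large matrix over any field. If $f(x_{ij},x_{jk},x_{ik})=0$ for all but $\delta n^3$ triples, then one can erase $\eps n^2$ entries so that the equation holds for every triple whose entries survive. Here $\delta$ depends only on $\eps$ and $\deg(f)$ (Corollary~\ref{cor:poly}). When $f$ is the product of its variables, this is the triangle removal lemma \cite{RS}. As a consequence, all polynomial functional equations $P(F_1(a),F_2(b),F_3(ab))=0$ on finite groups are robust (Corollary~\ref{cor:group}).
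\end{example}

\begin{example}
Let $I$ be generated by the orbits of the monomials $\xi_{12}\xi_{23}\cdots\xi_{\ell 1}$ with $\ell \ge 3$ odd. Given finitely many elements of $I$, the adjacency matrix of a balanced blow-up of a long odd cycle satisfies all their translates. Its distance from $\fZ$ stays bounded away from~0 as the blow-up grows. So the equations in Theorem~\ref{main1} must depend on $\eps$.
\end{example}

\begin{example}
Take $d=1$. The $\fS$-irreducible proper subvarieties are parametrized in \cite{NS} by pairs $(\lambda,Z)$, where $\lambda$ lists the multiplicities of the values of the coordinates and $Z$ is the variety of these values. Passing to $\fZ^{\flat}$ discards the finite parts of $\lambda$, and replaces $Z$ by the closure of its projection to the remaining coordinates.
\end{example}

\begin{example}
Fix $r$. The proportion of entries of a tensor that must be changed to lower its rank (or its slice rank) to $r$ can be estimated from a random principal subtensor of bounded size, uniformly over all algebraically closed fields (Example~\ref{ex:rigid}).
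\end{example}

\subsection{Earlier work and the idea of the proof}

For a finite alphabet, testability of hereditary properties is due to Alon--Shapira \cite{AS}, R\"odl--Schacht \cite{RoS} and Austin--Tao \cite{AT}. Estimation of the distance is due to Fischer--Newman \cite{FN} for graphs, and to \cite{KM,JKKO} for hypergraphs. Sampling theorems for dense constraint problems go back to \cite{GGR,AVKK}. We use the theorem of Austin--Tao and do not reprove it. Over infinite alphabets, the closest results that we know of treat matrix rank \cite{KS,CA}, or semialgebraic hypergraphs, where the parameters sit on the vertices \cite{FPS}. Tan and Teske \cite{TT} give a criterion for one-sided testability of extendable local matrix properties.

We take the limit of a sequence of arrays to be an exchangeable \emph{random prime ideal} of $R$. The key observation (\S\ref{s:local}) is that, after setting aside some reference indices, the relations of the entries on a set $T$ over all entries whose indices do not contain $T$ are generated by relations that only see $T$ and the references. We use these relations as the colors of a hypergraph, and repair the coloring by \cite{AT}. Generic freeness then shows that most of the given array is a specialization of a point of $\fZ$.

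Reference indices are a standard device in the theory of exchangeable arrays; see \cite{tao,austin}. Lemma~\ref{lem:local} is a random analog of the fact that a canonical base can be recovered from a Morley sequence, and is close in spirit to the shift theorem of \cite{DEF}. The passage from a sampling theorem with unknowns to estimation of distance follows Lov\'asz--Vesztergombi \cite{LV}.

\subsection{Further directions}

Our proofs use compactness and give no bounds. It would be interesting to find effective ones, for example in Example~\ref{ex:triangle}. We also do not know whether Theorem~\ref{main1} holds for ideals that are only stable under increasing maps of the indices.

\subsection{Notation}

The following symbols recur throughout.

\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$A$] the noetherian coefficient ring
\item[$R_V$, $\fX_V$] the polynomial ring on the index set $V$, and its spectrum
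\item[$R_H$, $I_H$] the subring determined by a $d$-graph $H$, and the part of $I$ in it
\item[$t(f,x)$] the proportion of translates of $f$ that do not vanish at $x$
\item[$\rho_{\fZ}(x)$] the distance from $x$ to $\fZ$
\item[$B$, $B_N$] the reference indices, and the first $N$ of them
\end{description}

\section{The space $\fX$}

\subsection{Definitions}

Fix a noetherian ring $A$, an integer $d \ge 1$, and arities $a_1,\ldots,a_c \in [d]$. For a set $V$, let $R_V$ be the polynomial ring over $A$ in the variables $\xi^s_e$, where $s \in [c]$ and $e$ is a tuple of $a_s$ distinct elements of $V$. The {\bf support} of $\xi^s_e$ is the set of entries of $e$. Put $\fX_V=\Spec(R_V)$. We write $R_n$ and $\fX_n$ when $V=[n]$, and $R$ and $\fX$ when $V=[\infty]=\{1,2,\ldots\}$.

A $K$-point of $\fX_V$, for a field $K$, is a ring homomorphism $x \colon R_V \to K$. We often identify it with its kernel. An injection $\sigma \colon U \to V$ gives a map $R_U \to R_V$, written $f \mapsto \sigma f$, and so a point $\sigma^* x$ of $\fX_U$. For an inclusion we write $x\vert_U$. If $f \in R_{\ell}$ and $\ell \le \# V<\infty$, we let $t(f,x)$ be the proportion of injections $\sigma \colon [\ell] \to V$ with $x(\sigma f) \ne 0$. It does not depend on the choice of $\ell$.

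An {\bf $\fS$-ideal} is an ideal $I$ of $R$ that is stable under finitary permutations of $[\infty]$. It determines an ideal $I_V \subset R_V$ for every $V$, consisting of the polynomials that lie in $I$ after an injective relabeling of their indices. We put $\fZ=V(I)$ and $\fZ_V=V(I_V)$.

A {\bf $d$-graph} on a finite set $V$ is a set $H$ of $d$-element subsets. Its density is $\den(H)=\# H/\binom{\# V}{d}$. Let $R_H \subset R_V$ be the subalgebra generated by the variables whose support lies in a member of $H$, and put $I_H=I_V \cap R_H$. We say that $x$ {\bf satisfies $I$ on $H$} if $x(I_H)=0$. For $\# V \ge d$ we put
\begin{displaymath}
\rho_{\fZ}(x)=\min \{ 1-\den(H) \mid \text{$x$ satisfies $I$ on $H$} \}.
\end{displaymath}
If there is no such $H$, which means that $x(I \cap A) \ne 0$, we put $\rho_{\fZ}(x)=1$. Since $V(I_H)$ is the closure of the image of $\fZ_V$ in $\Spec(R_H)$, this agrees with \S\ref{ss:basis}.

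\subsection{Random primes} \label{ss:random}

Suppose that $A$ and $V$ are countable. We topologize $\fX_V$ as a closed subset of $\{0,1\}^{R_V}$; this is the constructible topology, and it is compact and metrizable. A function is {\bf constructible} if it depends only on which members of some finite list of polynomials lie in the prime. These are exactly the locally constant functions. The same applies to the spectrum of the polynomial ring $A[\Gamma]$ on any set $\Gamma$ of our variables. A {\bf random prime} is a random element of $\fX_V$ with respect to the Borel $\sigma$-algebra. It is {\bf exchangeable} if its law is invariant under all permutations of $V$.

Let $x^1,x^2,\ldots$ be points on finite index sets $V_1,V_2,\ldots$ whose sizes tend to infinity. The fields may vary, and each $x^{\nu}$ may itself be random. We say that $x^{\nu}$ {\bf converges} to a random prime $\fp$ of $R$ if
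\begin{displaymath}
\bE\, \psi(\sigma^* x^{\nu}) \longrightarrow \bE\, \psi(\fp \cap R_m)
\end{displaymath}
for all $m$ and all constructible functions $\psi$ on $\fX_m$, where $\sigma \colon [m] \to V_{\nu}$ is a uniformly random injection. By compactness and Kolmogorov's extension theorem, every sequence has a convergent subsequence. The limit is exchangeable, so it makes sense on any countably infinite index set.

\begin{lemma} \label{lem:approx}
Let $\fp$ be an exchangeable random prime on a countably infinite set $J$, and let $F \subset J$ be finite. Let $\Gamma$ be a set of variables that is stable under the permutations fixing $F$ pointwise. Let $\psi$ be a Borel function of $\fp \cap A[\Gamma]$, with finitely many values, that is almost surely invariant under each of these permutations. Given $\eta>0$, for every finite $C \supset F$ of large enough size, $\psi$ agrees with probability $\ge 1-\eta$ with a constructible function of $\fp \cap A[\Gamma] \cap R_C$.
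\end{lemma}

\begin{proof}
The constructible sets form an algebra that generates the Borel sets. So the statement holds for one finite set $C_0 \supset F$. If $\# C \ge \# C_0$, we can move $C_0$ into $C$ by a permutation fixing $F$ pointwise. This preserves $\psi$ and the law of $\fp$.
\end{proof}

\section{Local equations} \label{s:local}

\textit{The ring $A$ is countable throughout this section.}

\subsection{Presentations}

Let $\Gamma$ and $\Xi$ be disjoint sets of variables, with $\Xi$ finite, and let $\fp$ be a prime of a polynomial ring containing them. Write $\bk(\Gamma)$ for the residue field of $\fp \cap A[\Gamma]$, and let $\fa(\Xi/\Gamma)$ be the kernel of the map $\bk(\Gamma)[\Xi] \to \bk(\Gamma \cup \Xi)$. A finite set $G \subset A[\Gamma \cup \Xi]$ {\bf presents $\Xi$ over $\Gamma$} at $\fp$ if its image generates $\fa(\Xi/\Gamma)$. This means that the fiber of $V(G)$ over $\fp \cap A[\Gamma]$ is integral, with generic point $\fp \cap A[\Gamma \cup \Xi]$. Such a $G$ always exists, by the Hilbert basis theorem.

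\begin{lemma} \label{lem:present}
We have the following.
\begin{enumerate}[\rm (a)]
\item If $G$ presents $\Xi$ over $\Gamma$, and $G \subset A[\Gamma' \cup \Xi]$ with $\Gamma' \subset \Gamma$, then $G$ presents $\Xi$ over $\Gamma'$.
\item The set of primes at which a given $G$ presents $\Xi$ over $\Gamma$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ideal $\fa(\Xi/\Gamma')$ is the contraction of $\fa(\Xi/\Gamma)$ along the faithfully flat map $\bk(\Gamma')[\Xi] \to \bk(\Gamma)[\Xi]$.

(b) The condition says that $G \subset \fp$, and that for each $f \in \fp \cap A[\Gamma \cup \Xi]$ there are $u \in A[\Gamma] \setminus \fp$ and $g \in (G)$ such that all coefficients of $uf-g$, as a polynomial in $\Xi$, lie in $\fp$. All quantifiers range over countable sets.
\end{proof}

\begin{lemma} \label{lem:special}
Let $\Gamma_0$ be finite, let $G$ be a finite subset of $A[\Gamma_0 \cup \Xi]$, and let $\fq$ be a prime of $A[\Gamma_0]$. There is an element $h=h(G,\fq)$ of $A[\Gamma_0] \setminus \fq$ with the following property. Suppose that $\Gamma \supset \Gamma_0$, and that $\fp$ is a prime of $A[\Gamma \cup \Xi]$ over $\fq$ at which $G$ presents $\Xi$ over $\Gamma$. Then every prime $\fr$ of $A[\Gamma \cup \Xi]$ that contains $G$ and $\fp \cap A[\Gamma]$, but not $h$, contains $\fp$.
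\end{lemma}

\begin{proof}
Put $D_0=A[\Gamma_0]/\fq$. By generic freeness, we can choose $h$ so that $D_0[1/h][\Xi]/(G)$ is free over $D_0[1/h]$. Let $D$ be the domain obtained from $A[\Gamma]/(\fp \cap A[\Gamma])$ by inverting $h$. Then $D[\Xi]/(G)$ is free over $D$. It therefore embeds in $\bk(\Gamma)[\Xi]/(G)$, which in turn embeds in the residue field of $\fp$. So $\fp$ is the kernel of $A[\Gamma \cup \Xi] \to D[\Xi]/(G)$. The map from $A[\Gamma \cup \Xi]$ to the residue field of $\fr$ factors through this one.
\end{proof}

\subsection{Locality}

We declare each of the $c$ families of variables to be either {\bf old} or {\bf new}. Let $J$ be a countably infinite index set. For $T \subset C \subset J$, let $\Gamma_T(C)$ be the set of variables supported in $C$ that are old, or whose support does not contain $T$. Put $\Gamma_T=\Gamma_T(J)$.

\begin{lemma} \label{lem:local}
Let $\fp$ be an exchangeable random prime on $J$, and let $T \subset F$ be finite subsets of $J$. Let $\Xi$ be a set of new variables whose supports contain $T$ and lie in $F$. For finite $C \supset F$, let $E_C$ be the event that some finite subset of $A[\Gamma_T(C) \cup \Xi]$ presents $\Xi$ over $\Gamma_T$. Then the probability of $E_C$ tends to~$1$ as $\# C \to \infty$.
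\end{lemma}

\begin{proof}
The events $E_C$ are Borel and increase with $C$. Every prime lies in one of them, since a presentation uses only finitely many indices. So their probabilities tend to~1 along an exhaustion of $J$. A permutation $\sigma$ fixing $F$ pointwise preserves $\Xi$ and $\Gamma_T$, and carries $E_C$ to $E_{\sigma C}$. Hence the probability of $E_C$ depends only on $\# C$.
\end{proof}

\subsection{Reference indices} \label{ss:ref}

We will take $J=B \sqcup [\infty]$, where $B=\{b_1,b_2,\ldots\}$ is the set of {\bf reference indices}. Put $B_N=\{b_1,\ldots,b_N\}$. Suppose given integers
\begin{displaymath}
0=N_d \le N_{d-1} \le \cdots \le N_0 \le N_{-1}.
\end{displaymath}
For a subset $T$ of $[\infty]$ of size $j \le d$, we define finite sets of variables
\begin{align*}
\Xi_T &= \{ \text{new variables whose support contains $T$ and lies in $T \cup B_{N_j}$} \}, \\
\Gamma^0_T &= \Gamma_T(T \cup B_{N_{j-1}}).
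\end{align*}
The sets $\Xi_T$ are pairwise disjoint, and $\Xi_T$ contains all new variables with support $T$. Two properties are immediate from the definitions:
\begin{equation} \label{eq:nest}
\begin{gathered}
\text{every new variable in $\Gamma^0_T$ belongs to $\Xi_S$ for some $S \subsetneq T$;} \\
\text{if $S$ does not contain $T$, then $\Xi_S \subset \Gamma_T$.}
\end{gathered}
\end{equation}
The set $\Xi_T$ depends only on $T$ and $N_j$, so we are free to choose $N_{j-1}$ afterwards.

\section{The basis theorem}

\subsection{Statement of results}

Let $H$ be a non-empty $d$-graph, and let $\Delta$ be the set of all subsets of members of $H$. A {\bf local model} on $H$ consists of the following data for each $T \in \Delta$:
\begin{itemize}
\item a finite set $\Xi_T$ of indeterminates containing the variables $\xi^s_e$ with support $T$, these sets being pairwise disjoint;
\item a finite subset $G_T$ and an element $h_T$ of $A[\bigcup_{S \subset T} \Xi_S]$.
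\end{itemize}
We identify the model with the locally closed subset $\cM$ of $\Spec A[\bigcup_{T \in \Delta} \Xi_T]$ on which every $G_T$ vanishes and no $h_T$ does. It has a projection to $\Spec(R_H)$. The {\bf complexity} of the model is the largest among the sizes of the sets $\Xi_T$ and $G_T$ and the degrees of the polynomials involved.

\begin{theorem} \label{thm:structure}
Let $I$ be an $\fS$-ideal and let $0<\eps<1$. There are $m \ge d$, $\delta>0$ and $M$ with the following property. Let $x$ be a $K$-point of $\fX_n$, with $n \ge m$, such that $x\vert_S \in \fZ_S$ for all but a proportion $\delta$ of the $m$-subsets $S$. Then there is a $d$-graph $H$ of density $\ge 1-\eps$ and a local model $\cM$ on $H$ of complexity $\le M$ such that:
\begin{enumerate}[\rm (a)]
\item the restriction of $x$ to $R_H$ lifts to a $K$-point of $\cM$;
\item the image of $\cM$ in $\Spec(R_H)$ lies in $V(I_H)$.
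\end{enumerate}
In particular, $x$ satisfies $I$ on $H$. If $A$ is countable, or is an algebraically closed field, then $\cM$ can be taken to be irreducible.
\end{theorem}

The proof is given in \S\ref{ss:proof}. We first draw the consequences.

\begin{theorem} \label{thm:basis}
Let $I$ be an $\fS$-ideal and let $0<\eps<1$. There are $f_1,\ldots,f_r \in I$, $\delta>0$ and $n_0$ such that, for $n \ge n_0$, every point $x$ of $\fX_n$ with $t(f_i,x) \le \delta$ for all $i$ has $\rho_{\fZ}(x) \le \eps$. The $f_i$ can be chosen from any set whose orbit generates $I$.
\end{theorem}

\begin{proof}
Take $m$ from Theorem~\ref{thm:structure}. Since $I_m$ is finitely generated, there are $f_1,\ldots,f_r$ in the given set and an $n_0 \ge m$ such that $I_m$ lies in the ideal of $R_{n_0}$ generated by the translates of the $f_i$. Let $\sigma \colon [n_0] \to [n]$ be a random injection. With probability $\ge 1-r\, n_0!\, \delta$, all of these translates vanish at $\sigma^* x$, and then $\sigma^*x\vert_{[m]} \in \fZ_m$. So the hypothesis of Theorem~\ref{thm:structure} holds if $\delta$ is small.
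\end{proof}

\begin{corollary} \label{cor:poly}
Given $\ell \ge d$, $D$ and $\eps>0$, there is a $\delta>0$ with the following property. Let $K$ be any field, let $f$ be a polynomial over $K$ of degree $\le D$ in the variables supported in $[\ell]$, and let $x$ be an array over $K$ on $n \ge \ell$ indices. If $t(f,x) \le \delta$, then there is a $d$-graph $H$ of density $\ge 1-\eps$ such that $x$ kills every translate of $f$ that lies in $R_H$.
\end{corollary}

\begin{proof}
There are finitely many possibilities for the set of monomials of $f$, so we may fix it. Let $A$ be the polynomial ring over $\bZ$ on the coefficients, and let $I$ be generated by the orbit of the universal polynomial. The pair $(f,x)$ is a $K$-point of $\fX_n$, and Theorem~\ref{thm:basis} applies for $n \ge n_0$. If we also take $\delta<n_0^{-\ell}$, then for $n<n_0$ all translates of $f$ vanish.
\end{proof}

\subsection{Colored hypergraphs}

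Fix finite non-empty sets $\Sigma_0,\ldots,\Sigma_d$, with $\# \Sigma_d \ge 2$. A {\bf coloring} of a set $U$ assigns an element of $\Sigma_j$ to each tuple of $j$ distinct elements of $U$, for $0 \le j \le d$. A class of colorings of finite sets is {\bf hereditary} if it is stable under pullback along injections. We use the following result.

\begin{theorem}[{Austin--Tao \cite[Theorem~1.5]{AT}}] \label{thm:AT}
Let $\cP$ be a hereditary class of colorings and let $\eps>0$. There are $m$ and $\delta>0$ with the following property. Let $\chi$ be a coloring of a finite set $U$ of size $\ge m$ such that $\chi\vert_S \in \cP$ for all but a proportion $\delta$ of the $m$-subsets $S$. Then there is a coloring $\chi' \in \cP$ of $U$ such that $\chi'\vert_T=\chi\vert_T$ for all but a proportion $\eps$ of the $d$-subsets $T$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:structure}} \label{ss:proof}

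The main step is the following proposition.

\begin{proposition} \label{prop:main}
Suppose that $A$ is countable. Let $x^{\nu}$ be a sequence of points converging to a random prime $\fp$ that almost surely contains $I$, and let $0<\eps<1/3$. There is an $M$ such that, for all large $\nu$, the point $x^{\nu}$ admits a $d$-graph of density $\ge 1-3\eps$ and an irreducible local model of complexity $\le M$ satisfying {\rm (a)} and {\rm (b)} of Theorem~\ref{thm:structure}.
\end{proposition}

\begin{proof}
We regard $\fp$ as a prime on $J=B \sqcup [\infty]$, and declare all variables to be new.

\textit{Step 1: the colors.} Let $\eta>0$. For $j=d,d-1,\ldots,1$ in turn, put $T=[j]$ and use Lemma~\ref{lem:local} to choose $N_{j-1} \ge N_j$ so that, with probability $>1-\eta$, some finite subset of $A[\Gamma^0_T \cup \Xi_T]$ presents $\Xi_T$ over $\Gamma_T$. Enumerate these finite subsets once and for all. When one of them is a presentation, let $G$ be the first such, and put
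\begin{displaymath}
\chi_j(\fp)=(G,h), \qquad h=h(G,\fp \cap A[\Gamma^0_T]),
\end{displaymath}
with $h$ as in Lemma~\ref{lem:special}. Otherwise put $\chi_j(\fp)=\ast$. For $j=0$, put $N_{-1}=N_0$ and $\chi_0(\fp)=(G,1)$, where $G$ is the first finite set that generates $\fp \cap A[\Xi_{\varnothing}]$.

A countable noetherian ring has countably many primes. So each $\chi_j$ is a Borel function with countably many values. We replace all but finitely many of these values by $\ast$, keeping the probability of $\ast$ below $\eta$. Let $\Sigma_j$ consist of $\ast$ and the remaining values. Note that
\begin{equation} \label{eq:sound}
\chi_j(\fp)=(G,h) \quad \text{implies} \quad G \subset \fp \ \text{ and } \ h \notin \fp.
\end{equation}
The function $\chi_j$ is invariant under the permutations fixing $[j] \cup B_{N_{j-1}}$ pointwise. We can thus transport it to any tuple of $j$ distinct elements of $[\infty]$, by a permutation that fixes $B$ pointwise. This gives a random coloring $\chi$ of $[\infty]$ whose law is invariant under permutations. We take $\eta$ so small that $\chi\vert_{[d]}$ uses the color $\ast$ with probability $<\eps/4$.

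Let $\cP$ be the class of colorings isomorphic to one that occurs as $\chi\vert_{[n]}$ with positive probability, for some $n$. It is hereditary. Let $m \ge d$ and $\delta$ be as in Theorem~\ref{thm:AT} for $\cP$ and $\eps$.

\textit{Step 2: coloring $x^{\nu}$.} By Lemma~\ref{lem:approx}, for some $N \ge N_0$ there are constructible functions $\tilde\chi_j$ on $\fX_{[j] \cup B_N}$ that agree with the $\chi_j$ outside events of arbitrarily small probability. We change $\tilde\chi_j$ to $\ast$ wherever it violates \eqref{eq:sound}. This keeps it constructible and creates no new disagreement. For any point on an index set $B_N \sqcup U$, these functions define a coloring $\tilde\chi$ of $U$. With good enough approximations, the coloring attached to $\fp$ satisfies
\begin{displaymath}
\Pr(\tilde\chi\vert_{[m]} \notin \cP)<\delta/2, \qquad \Pr(\tilde\chi\vert_{[d]} \text{ uses } \ast)<\eps/2.
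\end{displaymath}
Both events are constructible. So for large $\nu$ the same inequalities hold for the pullback of $x=x^{\nu}$ along a random injection $B_N \sqcup [m] \to V_{\nu}$. By Markov's inequality, we can identify $V_{\nu}$ with $B_N \sqcup U$, where $U=[\# V_{\nu}-N]$, in such a way that the coloring $\tilde\chi$ of $U$ attached to $x$ has two properties: it lies in $\cP$ on all but a proportion $\delta$ of the $m$-subsets, and it avoids $\ast$ on all but a proportion $\eps$ of the $d$-subsets.

Theorem~\ref{thm:AT} now gives a coloring $\chi' \in \cP$ of $U$ close to $\tilde\chi$. Let $H$ be the set of $d$-subsets of $U$ on which $\chi'$ and $\tilde\chi$ agree and avoid $\ast$. Its density in $U$ is $\ge 1-2\eps$, so its density in $V_{\nu}$ is $\ge 1-3\eps$ for large $\nu$.

\textit{Step 3: the model.} Let $\Delta$ be the set of subsets of members of $H$. For $T \in \Delta$, let $(G_T,h_T)$ be the $\chi'$-color of the increasing enumeration of $T$, with its indices relabeled from $[j]$ to $T$. By \eqref{eq:nest}, these data and the sets $\Xi_T$ of \S\ref{ss:ref} form a local model $\cM$ on $H$. Its complexity is bounded independently of $\nu$. As $\tilde\chi$ satisfies \eqref{eq:sound} and agrees with $\chi'$ on $\Delta$, the point $x$ gives a $K$-point of $\cM$. This proves (a).

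Since $\chi' \in \cP$, there is a prime $\fp_0$ of $R_J$ that contains $I_J$ and whose coloring $\chi$ restricts to $\chi'$ on $U$. List the members of $\Delta$ as $T_0=\varnothing,T_1,\ldots,T_r$ in order of size, and put $\Theta_i=\Xi_{T_0} \cup \cdots \cup \Xi_{T_i}$. Let $\fr$ be any point of $\cM$. We claim that
\begin{displaymath}
\fp_0 \cap A[\Theta_i] \subset \fr \qquad \text{for all $i$.}
\end{displaymath}
For $i=0$, the left side is generated by $G_{\varnothing}$. Let $i>0$ and $T=T_i$. By \eqref{eq:nest} we have $\Gamma^0_T \subset \Theta_{i-1} \subset \Gamma_T$. Hence $G_T$ presents $\Xi_T$ over $\Theta_{i-1}$ at $\fp_0$, by Lemma~\ref{lem:present}(a). The prime $\fr$ contains $G_T$ and does not contain $h_T$, and it contains $\fp_0 \cap A[\Theta_{i-1}]$ by induction. Lemma~\ref{lem:special} gives the claim.

The prime $\fp_0 \cap A[\Theta_r]$ itself belongs to $\cM$, by \eqref{eq:sound}. So it is a generic point of $\cM$, and $\cM$ is irreducible. It contains $I_H$, which proves (b).
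\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
First suppose that $A$ is countable. If the theorem fails, then for each $\nu \ge d$ there is a counterexample $x^{\nu}$ with $m=M=\nu$ and $\delta=1/\nu$. Pass to a subsequence converging to some $\fp$. For $f \in I$ we have $t(f,x^{\nu}) \le 1/\nu$ for large $\nu$, so $f \in \fp$ almost surely. As $I$ is countable, $\fp$ almost surely contains $I$. This contradicts Proposition~\ref{prop:main}.

In general, choose a finite generating set for each of the countably many ideals $I_H$, and a countable subring $A_0 \subset A$ containing all of their coefficients. Enlarging $A_0$ countably many times, we can arrange that $\fa A \cap A_0=\fa$ for all finitely generated ideals $\fa$ of $A_0$. Then $A_0$ is noetherian. Apply the countable case to the contraction of $I$, and extend scalars. This does not affect the hypothesis, and it preserves (a) and (b). If $A$ is an algebraically closed field, we take $A_0$ to be an algebraically closed subfield, and then irreducibility is preserved as well.
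\end{proof}

\section{Classification of symmetric subvarieties}

Let $f \in R$, and let $\pi$ be a self-map of $[\infty]$ that is injective on the support of each variable occurring in $f$. Replacing $\xi^s_e$ by $\xi^s_{\pi(e)}$ gives a polynomial $\pi f$, which we call a {\bf fold} of $f$. An ideal is {\bf folded} if it contains all folds of its elements; such an ideal is $\fS$-stable. Let $I^{\flat}$ be the smallest radical folded ideal containing $I$, and put $\fZ^{\flat}=V(I^{\flat})$. Recall that $\fZ \lesssim \fZ'$ means that $\rho_{\fZ'}$ tends to~0 uniformly on $\fZ_n$.

\begin{theorem} \label{thm:class}
For closed $\fS$-subsets $\fZ$ and $\fZ'$ of $\fX$, we have $\fZ \lesssim \fZ'$ if and only if $\fZ^{\flat} \subset \fZ'$. Consequently, $\fZ$ is asymptotically equal to $V(I')$ for exactly one radical folded ideal $I'$, namely $I^{\flat}$.
\end{theorem}

We need two lemmas. Call $f \in R$ {\bf negligible} on $\fZ$ if $t(f,x)$ tends to~0 uniformly for $x \in \fZ_n$. The negligible polynomials form a radical $\fS$-ideal containing $I$.

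\begin{lemma} \label{lem:fold}
A fold of a negligible polynomial is negligible.
\end{lemma}

\begin{proof}
Any fold is obtained by identifying two indices at a time and relabeling. So we may assume that $f \in R_{\ell}$, that no variable of $f$ involves both $1$ and $2$, and that $\pi$ sends $2$ to $1$ and fixes the other indices. Write $f=\sum_{k=1}^r u_kv_k$, where $u_k$ does not involve the index~2 and $v_k$ does not involve the index~1.

Fix $s$, and let $x$ be a point on $n \ge \ell+s$ indices. Choose distinct indices $i_1,\ldots,i_s$ and $w_3,\ldots,w_{\ell}$ at random. Form the $s \times s$ matrix whose $(p,q)$ entry is the value at $x$ of $f$ after substituting $(i_p,i_q,w_3,\ldots,w_{\ell})$ for $(1,\ldots,\ell)$. This matrix has rank $\le r$. Its off-diagonal entries are values of translates of $f$, and its diagonal entries are values of translates of $\pi f$. If the former all vanish, then at most $r$ of the latter are non-zero. Taking expectations,
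\begin{displaymath}
t(\pi f,x) \le r/s+s^2\, t(f,x).
\end{displaymath}
Now let $n \to \infty$, and then $s \to \infty$.
\end{proof}

\begin{lemma} \label{lem:neg}
The ideal of negligible polynomials is $I^{\flat}$.
\end{lemma}

\begin{proof}
It contains $I^{\flat}$ by Lemma~\ref{lem:fold}. Conversely, let $f \in R_m$ lie outside $I^{\flat}$. Let $\pi \colon [sm] \to [m]$ have all fibers of size $s$, and put $g=\prod_{\sigma} \sigma f$, where $\sigma$ runs over the $s^m$ sections of $\pi$. Each power of $g$ has a power of $f$ as a fold, so no power of $g$ lies in $I$. There is thus a point $x \in \fZ_{sm}$ with $x(g) \ne 0$. It has $t(f,x) \ge s^m/(sm)^m=m^{-m}$. Since $s$ is arbitrary, $f$ is not negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Write $\fZ'=V(I')$. By Lemma~\ref{lem:neg}, we have $\fZ^{\flat} \subset \fZ'$ if and only if every element of $I'$ is negligible on $\fZ$. If this holds, then $\fZ \lesssim \fZ'$ by Theorem~\ref{thm:basis}. Conversely, let $f \in I'_m$ with $m \ge d$. If $x$ satisfies $I'$ on $H$, then $x$ kills $\sigma f$ whenever all $d$-subsets of $\sigma([m])$ belong to $H$. Hence
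\begin{displaymath}
t(f,x) \le \binom{m}{d}\rho_{\fZ'}(x),
\end{displaymath}
and so $\fZ \lesssim \fZ'$ implies that $f$ is negligible on $\fZ$. The last statement follows, since $I' \subset I^{\flat}$ is equivalent to $(I')^{\flat} \subset I^{\flat}$.
\end{proof}

\section{Sampling}

\subsection{Statement of results}

Let $R'$ be obtained from $R$ by adjoining finitely many further families of variables of arity $\le d$. We call these new, and the variables of $R$ old. We think of the new variables as unknowns. Fix $\ell \ge d$ and a constructible real-valued function $\phi$ on $\fX'_{\ell}=\Spec(R'_{\ell})$. Let $K$ be algebraically closed, and let $x$ be a $K$-point of $\fX_V$ with $\ell \le \# V<\infty$. Put
\begin{displaymath}
\val(x)=\max_{x'} \ \bE\, \phi(\sigma^* x'),
\end{displaymath}
where $x'$ runs over the $K$-points of $\fX'_V$ extending $x$, and $\sigma \colon [\ell] \to V$ is a random injection. When $\phi$ is an indicator function, this is the largest proportion of the constraints that can be satisfied simultaneously.

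\begin{theorem} \label{thm:sample}
For every $\eps>0$ there is an $m_0$, independent of $K$, such that for $n \ge m \ge m_0$ and every $K$-point $x$ of $\fX_n$, we have $\vert \val(x\vert_S)-\val(x) \vert \le \eps$ for all but a proportion $\eps$ of the $m$-subsets $S$.
\end{theorem}

\begin{theorem} \label{thm:estimate}
Let $I$ be an $\fS$-ideal. The conclusion of Theorem~\ref{thm:sample} holds with $\rho_{\fZ}$ in place of $\val$, for points over all fields.
\end{theorem}

\begin{example} \label{ex:rigid}
Take $A=\bZ$ and one old family $\xi$ of arity $d$. Adjoin new families $u^{a,k}$ of arity~1, for $a \in [d]$ and $k \in [r]$. Let $\phi$ be the indicator function of the equation
\begin{displaymath}
\xi_{1 \cdots d}=\sum_{k=1}^r u^{1,k}_1 \cdots u^{d,k}_d.
\end{displaymath}
Up to an error $O(1/n)$ coming from repeated indices, $1-\val(x)$ is the proportion of entries that must be changed to make the tensor $x$ have rank $\le r$. Slice rank is handled in the same way, using unknowns of arity $d-1$ and treating each of the finitely many types of decomposition separately.
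\end{example}

In proving Theorem~\ref{thm:sample}, we may assume that $\phi$ takes values in $[0,1]$ and, by averaging, that it is symmetric in its $\ell$ indices. Since $\phi$ involves only finitely many polynomials, we may also assume that $A$ is finitely generated over $\bZ$, and so countable.

\subsection{Lifting from the limit}

The next proposition says that any solution found in the limit can be imitated on the finite arrays.

\begin{proposition} \label{prop:lift}
Let $x^{\nu}$ be points over algebraically closed fields converging to $\fp$. Let $\fp'$ be an exchangeable random prime of $R'$ such that $\fp' \cap R$ has the same law as $\fp$. Then $\liminf \val(x^{\nu}) \ge \bE\, \phi(\fp' \cap R'_{\ell})$.
\end{proposition}

\begin{proof}
Regard $\fp'$ as a prime on $J=B \sqcup [\infty]$, and fix $\eta>0$.

\textit{Step 1: local rules.} For $j=d,d-1,\ldots,0$ in turn, put $T=[j]$. By Lemma~\ref{lem:local}, there are $N' \ge N_j$ and a finite non-empty list $\cG_T$ of finite subsets of $A[\Gamma_T(T \cup B_{N'}) \cup \Xi_T]$ such that, with probability $\ge 1-\eta$, some member of $\cG_T$ presents $\Xi_T$ over $\Gamma_T$. Let $G_T$ be the first such member, or the first member of the list if there is none.

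The random variable $G_T$ is invariant under the permutations fixing $T \cup B_{N'}$ pointwise. Its conditional law given $\fp' \cap A[\Gamma_T]$ is therefore almost surely invariant as well. Round this conditional law to finitely many values and apply Lemma~\ref{lem:approx}. We obtain $N_{j-1} \ge N'$ and a constructible function $q_T$ of $\fp' \cap A[\Gamma^0_T]$, with values in the probability measures on $\cG_T$, whose expected total variation distance from the conditional law is $\le \eta$.

Transport $\cG_T$, $G_T$ and $q_T$ to all $j$-subsets of $[\infty]$ by increasing bijections. Put $N=N_{-1}$.

\textit{Step 2: the value of the rules.} Order finite sets of integers by size and then lexicographically. Let $T_1,\ldots,T_r$ be the subsets of $[\ell]$ of size $\le d$, in this order. Let $\Theta_0$ be the set of old variables supported in $B_N \cup [\ell]$, and put $\Theta_i=\Theta_{i-1} \cup \Xi_{T_i}$. Then $R'_{\ell} \subset A[\Theta_r]$, and \eqref{eq:nest} gives
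\begin{displaymath}
\Gamma^0_{T_i} \subset \Theta_{i-1} \subset \Gamma_{T_i}.
\end{displaymath}
We define functions $\psi_i \colon \Spec A[\Theta_i] \to [0,1]$ by descending induction, starting from $\psi_r=\phi$. For $G \in \cG_{T_i}$ and a prime $\fq$ of $A[\Theta_{i-1}]$, let $\psi_{i,G}(\fq)$ be the minimum of $\psi_i$ over the generic points of the fiber of $V(G) \subset \Spec A[\Theta_i]$ over $\fq$. If the fiber is empty, put $\psi_{i,G}(\fq)=0$. Then set
\begin{displaymath}
\psi_{i-1}(\fq)=\sum_{G \in \cG_{T_i}} q_{T_i}(\fq)(G) \cdot \psi_{i,G}(\fq).
\end{displaymath}
These functions are constructible. Indeed, for $a>0$ we have $\psi_{i,G}(\fq) \ge a$ if and only if the fiber is non-empty and the set $\{\psi_i \ge a\}$ is dense in it. For a morphism of finite type between noetherian schemes, the locus over which the fiber is non-empty is constructible by Chevalley's theorem, and so is the locus over which a given constructible set is dense in the fiber \cite[9.5.3]{EGA}.

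Put $\fp_i=\fp' \cap A[\Theta_i]$. With probability $\ge 1-\eta$, the set $G_{T_i}$ presents $\Xi_{T_i}$ over $\Theta_{i-1}$, by Lemma~\ref{lem:present}(a). In that case $\fp_i$ is the only generic point of the fiber over $\fp_{i-1}$. Conditioning on $\fp' \cap A[\Gamma_{T_i}]$, which determines $\fp_{i-1}$, we find
\begin{displaymath}
\bE\, \psi_i(\fp_i) \le \bE\, \psi_{i,G_{T_i}}(\fp_{i-1})+\eta \le \bE\, \psi_{i-1}(\fp_{i-1})+2\eta.
\end{displaymath}
Therefore
\begin{equation} \label{eq:value}
\bE\, \psi_0(\fp_0) \ge \bE\, \phi(\fp' \cap R'_{\ell})-2r\eta.
\end{equation}

\textit{Step 3: running the rules.} Let $x$ be a $K$-point on a set $V$ of size $n \ge N+\ell$, with $K$ algebraically closed. Identify $V$ with $B_N \sqcup U$, where $U=[n-N]$, by a random bijection. We assign values to the sets $\Xi_T$, for $T \subset U$ of size $\le d$, in the order above. When we reach $T$, the values assigned so far lie in an extension field $L$ of $K$, and they include values for $\Gamma^0_T$. Draw $G \in \cG_T$ from the law $q_T$ determined by these values. The equations $G$ define a closed subscheme of the affine space over $L$ with coordinates $\Xi_T$. Assign to $\Xi_T$ one of its generic points, enlarging $L$, or assign zeros if it is empty. At the end, set all remaining new variables to zero. This gives a random extension $x'$ of $x$ over an extension field of $K$.

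Fix an $\ell$-subset $S$ of $U$, and identify it with $[\ell]$ in increasing order. Let $\fr_i$ be the kernel of $x'$ on $A[\Theta_i]$. Given everything before the step for $T_i$, the set $G$ is drawn from $q_{T_i}(\fr_{i-1})$. The scheme used at that step is the base change to $L$ of the fiber of $V(G)$ over $\fr_{i-1}$. By flatness, its generic points map to generic points of that fiber. Hence $\psi_i(\fr_i) \ge \psi_{i,G}(\fr_{i-1})$, and so $\bE\, \psi_i(\fr_i) \ge \bE\, \psi_{i-1}(\fr_{i-1})$. It follows that
\begin{displaymath}
\bE\, \phi(x'\vert_S) \ge \bE\, \psi_0(\sigma^* x),
\end{displaymath}
where $\sigma \colon B_N \sqcup [\ell] \to V$ is a random injection.

At most a proportion $\ell N/n$ of the $\ell$-subsets of $V$ meet $B_N$. So for some outcome $x'$, the average of $\phi$ over all $\ell$-subsets is at least $\bE\, \psi_0(\sigma^* x)-\ell N/n$. This average is a constructible function on the affine space over $K$ that parametrizes the extensions of $x$. By the Nullstellensatz, each of its values is taken at a $K$-point. Thus
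\begin{displaymath}
\val(x) \ge \bE\, \psi_0(\sigma^* x)-\ell N/n.
\end{displaymath}
Take $x=x^{\nu}$. As $\psi_0$ is constructible and involves only old variables, the right side tends to $\bE\, \psi_0(\fp_0)$. The result now follows from \eqref{eq:value}, since $r$ does not depend on $\eta$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Let $v_m(x)$ be the mean of $\val(x\vert_S)$ over the $m$-subsets $S$. Restricting an optimal extension of $x$ shows that $v_m(x) \ge \val(x)$. We claim that $v_m(x)-\val(x) \to 0$ as $m \to \infty$, uniformly in $x$ and in $n \ge m$.

If not, there are $\alpha>0$, integers $m_{\nu} \to \infty$ and points $x^{\nu}$ with $v_{m_{\nu}}(x^{\nu}) \ge \val(x^{\nu})+\alpha$. Let $y^{\nu}$ be an optimal extension of the restriction of $x^{\nu}$ to a random $m_{\nu}$-subset. Passing to a subsequence, we have $x^{\nu} \to \fp$ and $y^{\nu} \to \fp'$. A random injection into a random subset is a random injection, so $\fp' \cap R$ has the law of $\fp$. Also $\bE\, \phi(\fp' \cap R'_{\ell})=\lim v_{m_{\nu}}(x^{\nu})$. This contradicts Proposition~\ref{prop:lift}, and the claim follows.

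Replacing one element of $S$ changes $\val(x\vert_S)$ by at most $\ell/m$. Reveal the elements of $S$ one at a time. The conditional laws of $S$ for two values of the next element are matched by a transposition, which changes at most one element of $S$. So the associated martingale has increments at most $\ell/m$, and $\val(x\vert_S)$ has variance at most $\ell^2/m$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Field extensions do not change $\rho_{\fZ}$, so we may take $K$ algebraically closed. We may also assume that $x$ kills $I \cap A$, as otherwise all the distances are~1.

Adjoin one new family $\zeta$ of arity $d$. For a $d$-set $T$, let $\zeta_T$ be the product of the new variables with support $T$. An extension $x'$ of $x$ determines the $d$-graph $H(x')=\{T \mid x'(\zeta_T) \ne 0\}$, and every $d$-graph arises in this way. Let $I' \subset R'$ be the $\fS$-ideal generated by the elements $f \prod_{T \in H} \zeta_T$, where $H$ is a finite $d$-graph and $f \in I_H$. Put $\fZ'=V(I')$. We make two observations.
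\begin{enumerate}[(i)]
\item If $x$ satisfies $I$ on $H(x')$, then $x' \in \fZ'_V$. Indeed, the extension of $x'$ by zero to an infinite index set kills all the generators of $I'$.
\item If $x'$ satisfies $I'$ on $H'$, then $x$ satisfies $I$ on $H' \cap H(x')$. This is clear from the form of the generators.
\end{enumerate}

Apply Theorem~\ref{thm:structure} to $I'$ and $\eps$, and call the resulting constants $\ell$ and $\delta$. Define a function on $\fX'_{\ell}$ by
\begin{displaymath}
\phi(x')=\begin{cases} \den(H(x')) & \text{if $x$ satisfies $I$ on $H(x')$,} \\ -1/\delta & \text{otherwise.} \end{cases}
\end{displaymath}
It is constructible, since the ideals $I_H$ are finitely generated. We claim that
\begin{equation} \label{eq:compare}
1-\rho_{\fZ}(x) \le \val(x) \le 1-\rho_{\fZ}(x)+\eps
\end{equation}
for all $x$ as above on at least $\ell$ indices. For the first inequality, take $x'$ such that $H(x')$ achieves $\rho_{\fZ}(x)$. For the second, let $x'$ be any extension. If the second case in the definition of $\phi$ occurs on more than a proportion $\delta$ of the $\ell$-subsets, then the average of $\phi$ is negative. If not, then by (i) and Theorem~\ref{thm:structure}, the point $x'$ satisfies $I'$ on some $H'$ of density $\ge 1-\eps$. By (ii), we get $\den(H(x')) \le 1-\rho_{\fZ}(x)+\eps$. The average of $\phi$ is at most $\den(H(x'))$, so \eqref{eq:compare} holds.

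Apply \eqref{eq:compare} to $x$ and to its restrictions. Theorem~\ref{thm:sample} then gives the result with $2\eps$ in place of $\eps$.
\end{proof}

\section{Applications}

\subsection{Arrays with values in a variety}

Let $Y$ be a variety over an algebraically closed field $k$. A {\bf $Y$-array} on $[n]$ assigns a point of $Y(k)$ to each tuple of $d$ distinct elements of $[n]$. Let $Z=(Z_n)_{n \ge d}$ be a closed hereditary property: each $Z_n$ is a Zariski closed set of $Y$-arrays on $[n]$, and $\sigma^*Z_n \subset Z_m$ for all injections $\sigma \colon [m] \to [n]$. Let $\dist_Z(x)$ be the least proportion of $d$-subsets on which $x$ must be changed to land in $Z_n$. If $Z_n$ is empty, we put $\dist_Z(x)=1$.

\begin{theorem} \label{thm:complete}
We have the following.
\begin{enumerate}[\rm (a)]
\item If $Y$ is complete, then the conclusion of Theorem~\ref{thm:sample} holds for $\dist_Z$. In particular, for large $m$, an array with $\dist_Z(x)>\eps$ has $x\vert_S \notin Z_m$ for all but a proportion $\eps$ of the $m$-subsets $S$.
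\item Suppose that $Y$ is not complete and $d=2$. There is a $Z$ such that, for every $m$ and $\eps>0$, there are arbitrarily large arrays with $\dist_Z(x) \ge 1-\eps$ and with $x\vert_S \in Z_m$ for all but a proportion $\eps$ of the $m$-subsets $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\tilde Y$ be the disjoint union of the members of a finite affine open cover of $Y$, embedded as a closed subvariety of $\bA^c$. Take $A=k$ and $c$ families of arity $d$. Let $I^{(n)} \subset R_n$ be the ideal of the set $\tilde Z_n$ of $\tilde Y$-arrays lying over $Z_n$. These ideals increase with $n$, and their union $I$ is an $\fS$-ideal. Given a $Y$-array $x$, choose a lift $\tilde x$ to $\tilde Y$. By Theorem~\ref{thm:estimate}, it suffices to show that $\dist_Z(x)-\rho_{\fZ}(\tilde x) \to 0$ uniformly as $n \to \infty$.

Suppose that $\tilde x$ satisfies $I$ on $H$. Then its entries on $H$ lie in the closure of the projection of $\tilde Z_n$. So the entries of $x$ on $H$ lie in the closure of the projection of $Z_n$. This projection is closed, because $Y$ is complete. Hence $\dist_Z(x) \le \rho_{\fZ}(\tilde x)$.

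For the other direction, use Theorem~\ref{thm:estimate} to fix $\ell$ such that the mean of $\rho_{\fZ}(\tilde x\vert_S)$ over the $\ell$-subsets is always at least $\rho_{\fZ}(\tilde x)-\eps$. Take $n$ so large that $I \cap R_{\ell} \subset I^{(n)}$. Suppose that $z \in Z_n$ agrees with $x$ on $H$, and lift it to an array $\tilde z$ that agrees with $\tilde x$ on $H$. For each $\ell$-subset $S$ we have $\tilde z\vert_S \in \fZ_S$, and so $\tilde x\vert_S$ satisfies $I$ on the members of $H$ contained in $S$. Averaging over $S$ gives $\rho_{\fZ}(\tilde x)-\eps \le 1-\den(H)$. Thus $\dist_Z(x) \ge \rho_{\fZ}(\tilde x)-\eps$.

(b) First let $Y=\bA^1$. Define $Z$ by the equations
\begin{displaymath}
z_{ij}+z_{ji}=0, \qquad z_{ij}z_{jk}+z_{jk}z_{ki}+z_{ki}z_{ij}=0.
\end{displaymath}
They hold for $z_{ij}=1/(u_i-u_j)$ when the $u_i$ are distinct. For any solution, the non-zero entries of a column are distinct: if $z_{ij}=z_{kj}=a$, then the second equation reads $-a^2=0$.

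Now let $u_1,\ldots,u_n$ take $M$ values equally often. Put $x_{ij}=1/(u_i-u_j)$ if $u_i \ne u_j$, and $x_{ij}=0$ otherwise. A random $m$-subset has distinct $u_i$, and so gives a point of $Z_m$, with probability $\ge 1-m^2/M$. On the other hand, a point of $Z_n$ agrees with $x$ in at most $M+n/M$ entries of each column. So $\dist_Z(x) \ge 1-1/M-o(1)$ as $n \to \infty$, and we take $M$ large.

In general, a variety that is not complete contains a closed affine curve $C$. (In a compactification, take an irreducible curve meeting both $Y$ and the boundary.) Choose a finite surjection $C \to \bA^1$. Use the property of having entries in $C$ and image satisfying the equations above, together with any lift of $x$.
\end{proof}

\subsection{Functional equations}

We end with an algebraic form of the arithmetic removal lemma of Green \cite{green}. The deduction follows Kr\'al', Serra and Vena \cite{KSV}.

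\begin{corollary} \label{cor:group}
Given $D$ and $\eps>0$, there is a $\delta>0$ with the following property. Let $G$ be a group of order $n$, let $K$ be a field, let $F_1,F_2,F_3 \colon G \to K$ be functions, and let $P$ be a polynomial over $K$ of degree $\le D$. Suppose that
\begin{displaymath}
P(F_1(a),F_2(b),F_3(ab))=0
\end{displaymath}
for all but $\delta n^2$ pairs $(a,b)$. Then there is a set $E \subset G$ of size $\le \eps n$ such that the equation holds whenever $a$, $b$ and $ab$ lie outside $E$.
\end{corollary}

\begin{proof}
We may assume that $n \ge \max(3,4/\eps)$, since for bounded $n$ we can take $\delta<n^{-2}$. Use the index set $G$, and put $x^s_{u,v}=F_s(u^{-1}v)$ for $s=1,2,3$. For $f=P(\xi^1_{12},\xi^2_{23},\xi^3_{13})$ we have $t(f,x) \le 5\delta$. If $\delta$ is small, Corollary~\ref{cor:poly} gives a graph $H$ on $G$ of density $\ge 1-\eps/4$ on whose triangles all translates of $f$ vanish.

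Let $E$ consist of the identity and the elements $a$ such that $\{u,ua\} \notin H$ for at least $n/3$ values of $u$. Then $\# E \le 1+3\eps n/4 \le \eps n$. If $a$, $b$ and $ab$ lie outside $E$, then there is a $u$ for which $u$, $ua$, $uab$ form a triangle of $H$. The corresponding translate of $f$ takes the value $P(F_1(a),F_2(b),F_3(ab))$, which is therefore zero.
\end{proof}

\end{document}
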